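\documentclass[11pt]{article}

\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exponential Clustering and Efficient Contraction of Random PEPS\\
at Fixed Physical and Bond Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projected entangled pair states (PEPS) are the standard tensor network description of
quantum lattice systems in two or more dimensions. Contracting them exactly is hard even on
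average, yet replica calculations predict that a typical PEPS has short-range correlations
and is easy to contract approximately. We prove this prediction for complex Gaussian
tensors, for every physical dimension $d\ge2$ and every sufficiently large bond dimension
$D$, neither of which depends on the volume. If one random tensor is repeated at all sites,
then with probability at least $1-1/D$ the correlation length is at most $32/\log(dD)$, the
transfer operator has a gap that is uniform in its width, and local expectations and the
norm can be approximated in polynomial time. For independent tensors we prove exponential
clustering in the mean and, in two dimensions, polynomial-time approximability. The proofs
rest on a polynomial chaos expansion of the norm and a combinatorial bound on all of its
terms.
\end{abstract}

\section*{Research process}

This paper was written by an AI model. Its starting point was the work of Kamijima,
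Nakajima, Noda and Sasaya \cite{KNNS} on the Sachdev--Ye--Kitaev model. They expand a
normalized partition function in Gaussian polynomial chaos, remove the noncommutative
structure of each term by a H\"older inequality, and sum the surviving index configurations
with the help of a classical auxiliary model. We too use a chaos expansion, applied to the norm of a
random tensor network. The case of independent tensors was worked out first. For a repeated
tensor, second moments are useless in large volumes, and the way forward was to use them
only in boxes of logarithmic size.

\section{Introduction and main results}

\subsection{Random PEPS}

A PEPS specifies a quantum state on a lattice by one tensor per site; see \cite{CPSV} for a
review. In one dimension its correlations are governed by a matrix of fixed size. In higher
dimensions a PEPS can have power-law correlations \cite{VWPC}, and computing its norm is
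$\#\mathsf P$-hard \cite{SWVC}. Haferkamp, Hangleiter, Eisert and Gluza \cite{HHEG} showed
that exact contraction remains hard for random tensors. Their reduction does not apply at
inverse-polynomial accuracy.

This leaves two questions. Does a typical PEPS have a finite correlation length, and can it
be contracted approximately in polynomial time? Lancien and P\'erez-Garc\'ia \cite{LPG}
answered the first for a repeated Gaussian tensor in two regimes: when the physical
dimension exceeds a high power of the bond dimension, and when both dimensions grow
polynomially with the side of the lattice. Neither regime includes qubits.
Gonz\'alez-Garc\'ia et al.\ \cite{GSH} predicted positive answers to both questions, on the
basis of a replica calculation at large bond dimension and of numerical experiments. The
rigorous algorithms known to us assume a uniform spectral gap \cite{SBE}, a nearly isometric
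tensor \cite{HWM}, or the decay of loop corrections \cite{MZ}. We answer both questions for
all large bond dimensions and all physical dimensions $d\geq2$.

Fix a lattice dimension $\nu\ge2$ and let $\T=\prod_{\mu=1}^\nu\mathbb Z/L_\mu\mathbb Z$.
Edges, adjacency and connectedness refer to the nearest-neighbor graph, while $\dist$ is the
$\ell^\infty$ distance. For $X\subset\T$, let $\partial X$ be the set of edges with exactly
one endpoint in $X$, let $\overline X$ consist of $X$ and its neighbors, and let
$N_r(X)=\{y:\dist(y,X)\le r\}$. We write $[n]=\{1,\dots,n\}$. The Euclidean norm of a tensor
is $\norm{\cdot}$, and $\norm{\cdot}_\infty$ is the operator norm.

Each site $x$ carries a tensor $A_x$ with entries $(A_x)^s_{\mathbf i}$. Here $s\in[d]$ is
the physical index, and $\mathbf i\in[D]^{2\nu}$ has one bond index for each of the $2\nu$
directions. The PEPS is the vector
\[
 \Psi=\sum_{s\in[d]^{\T}}\ \sum_{i\colon\{\text{edges}\}\to[D]}\
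 \prod_{x\in\T}(A_x)^{s_x}_{\mathbf i(x)}\,|s\rangle\in(\mathbb C^d)^{\otimes\T},
\]
where $\mathbf i(x)$ lists the values of $i$ on the edges at $x$. We set
\[
 Z=\frac{\norm\Psi^2}{(dD^\nu)^{|\T|}},\qquad
 \av O=\frac{\langle\Psi,O\Psi\rangle}{\norm\Psi^2},\qquad
 \av{O;O'}=\av{OO'}-\av O\av{O'} .
\]
Let $A$ be a tensor with independent standard complex Gaussian entries. In the
\emph{homogeneous ensemble}, $A_x=A$ for all $x$. In the \emph{independent ensemble}, the
$A_x$ are independent copies of $A$. Throughout, we assume that
\begin{equation}\label{eq:k}
 \min_\mu L_\mu\ge2k,\qquad k\coloneqq\lceil24\nu\log_2D\rceil .
\end{equation}
In the homogeneous ensemble, the \emph{transfer operator} $\mathsf T$ is obtained by
contracting the slice $\{x_1=0\}$ of the network for $Z$. It does not depend on $L_1$, and
$Z=\Tr\mathsf T^{L_1}$.

\subsection{Main results}

In the statements below, $O$ and $O'$ are operators supported on disjoint nonempty sets $S$
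and $S'$, and $r=\dist(S,S')$. Our first result concerns a single typical tensor.

\begin{theorem}\label{thm:hom}
There exists $D_0=D_0(\nu)$ with the following property. For all $D\ge D_0$ and $d\ge2$
there is an event $\mathcal G$, depending only on $A$, such that
$\mathbb P(\mathcal G)\ge1-1/D$ and the following hold on $\mathcal G$ in the homogeneous
ensemble, simultaneously for all tori satisfying \eqref{eq:k}.
\begin{enumerate}
\item[\rm(i)] We have $\Psi\ne0$, and for all $O$ and $O'$,
\[
 |\av{O;O'}|\le2\norm O_\infty\norm{O'}_\infty\,D^{4\nu(|S|+|S'|)}\,(dD)^{-(r-2)/32}.
\]
\item[\rm(ii)] As $\min_\mu L_\mu\to\infty$, the states $\av{\cdot}$ converge on local
operators to a translation-invariant state on $\mathbb Z^\nu$, which obeys the same bound.
\item[\rm(iii)] The operator $\mathsf T$ has an algebraically simple eigenvalue $\lambda>0$,
and all of its other eigenvalues have modulus at most $(dD)^{-1/64}\lambda$.
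\end{enumerate}
\end{theorem}

The same event guarantees efficient contraction. We count arithmetic operations, and $K$
denotes a constant depending only on $\nu,d,D$ and $|S|$.

\begin{theorem}\label{thm:alg}
In the setting of Theorem~\ref{thm:hom}, let $\mathcal G$ hold and let
$\varepsilon\in(0,1)$. A deterministic algorithm computes $\av O$ up to an additive error
$\varepsilon\norm O_\infty$ with $K\varepsilon^{-K}$ operations, and $\norm\Psi^2$ up to a
relative error $\varepsilon$ with $K(|\T|/\varepsilon)^K$ operations.
\end{theorem}

With independent tensors, a large torus contains atypical regions, so the estimates take an
averaged form.

\begin{theorem}\label{thm:ind}
Let $D\ge D_0$ and $d\ge2$. In the independent ensemble,
\[
 \E|\av{O;O'}|\le7\norm O_\infty\norm{O'}_\infty\,D^{2\nu(|S|+|S'|)}\,2^{-r/64}.
\]
If $\nu=2$ and $\varepsilon,\delta\in(0,1)$, then the two approximations of
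Theorem~\ref{thm:alg} can be computed with $K(\varepsilon\delta)^{-K}$ and
$K(|\T|/(\varepsilon\delta))^K$ operations, respectively. Each is correct with probability
at least $1-\delta$ over the tensors.
\end{theorem}

\begin{remark}
The prediction of \cite{GSH} is made for every $D$. We do not prove it for $D<D_0$, and our
value of $D_0$ is very large. We also make no claim about the gap of the parent Hamiltonian.
The assumption $d\ge2$ is essential to the method. For $d=1$ the network computes a single
amplitude, a task that \cite{GSH} predicts to be hard at large $D$.
\end{remark}

\begin{remark}
Several ingredients have earlier sources. The Ising model describing second moments of
independent tensors is due to Hayden et al.\ \cite{HNQ}. Wick expansions with one repeated
Gaussian tensor were used by Hastings \cite{Has}. Expansions around a rank-one tensor appear
in \cite{KR,MZ} and, for random networks with a positive mean, in \cite{JCSH}. The polymer
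recursions of Section~\ref{sec:proofs} go back to \cite{GK,Dob}, and their algorithmic use
follows \cite{Bar,HPR}. Fractional moments are borrowed from \cite{AM}, and the cancellation
in Proposition~\ref{prop:local} is in the spirit of disagreement percolation \cite{vdB}. To
our knowledge, Theorems~\ref{thm:hom}--\ref{thm:ind} and the uniform bound of
Proposition~\ref{prop:all} are new.
\end{remark}

\subsection{Outline of the proofs and organization of the paper}

The network for $Z$ has at each site a tensor $W_x$ that is quadratic in $A_x$. We split it
into its mean and its second chaos $F_x$. Multiplying out gives
\begin{equation}\label{eq:intro}
 Z=\sum_{X\subset\T}w(X),
\end{equation}
where $w(X)$ is a contraction of the tensors $F_x$, $x\in X$. In the independent ensemble
this is the chaos expansion of $Z$: the term $w(X)$ has order $2|X|$, and
\begin{equation}\label{eq:ising}
 \E|w(X)|^2=d^{-|X|}D^{-|\partial X|}.
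\end{equation}
These are the weights of an Ising model in a magnetic field, which resembles the
Rademacher model in \cite{KNNS}. The smallness in \eqref{eq:ising} is due to cancellations,
since $\E\norm{F_x}^2=D^{2\nu}/d$ is large.

In the homogeneous ensemble we need one tensor $A$ to satisfy a bound like
\eqref{eq:ising} for infinitely many sets $X$. We first prove a second moment bound for sets
of size polylogarithmic in $D$, allowing some legs to remain uncontracted at the price of a
power of $D$ per leg. An arbitrary set is then cut into boxes of side about $k$, and the
pieces are reassembled by the Cauchy--Schwarz inequality. This costs a factor $D^{O(1/k)}$
per site, which is outweighed by the gain from $d\ge2$. Unlike in \cite{KNNS}, the higher
terms are not negligible in total, because their number grows with the volume. They are
summable around each site, and this is enough.

Section~\ref{sec:chaos} sets up the expansion, and Section~\ref{sec:control} bounds its
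terms. The theorems are proved in Section~\ref{sec:proofs}. We enlarge $D_0$ finitely many
times without comment, always independently of $d$ and $\T$.

\section{Polynomial chaos expansion of the norm}\label{sec:chaos}

Define
\[
 (W_x)_{\mathbf i,\mathbf j}=\frac1{dD^\nu}\sum_{s\in[d]}
 (A_x)^s_{\mathbf i}\,\overline{(A_x)^s_{\mathbf j}} .
\]
Grouping the two indices of each direction, we regard $W_x$ as a tensor with $2\nu$ legs of
dimension $D^2$. Let $\omega=D^{-1/2}(\delta_{ij})_{i,j\in[D]}$, a real unit vector in
$\mathbb C^{D^2}$. Then
\[
 \E W_x=\Omega\coloneqq\omega^{\otimes2\nu},\qquad\text{and we put}\qquad F_x\coloneqq W_x-\Omega .
\]
For a set $X$ and $B\subset\partial X$, let $T_{X,B}$ be the following tensor with legs $B$.
Place $F_x$ at each $x\in X$, contract all edges inside $X$, and contract each leg in
$\partial X\setminus B$ with $\omega$. We call the edges in $B$ \emph{open} and the other
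edges of $\partial X$ \emph{closed}. Set $w(X)=T_{X,\emptyset}$, with $w(\emptyset)=1$.

For $\Lambda\subset\T$, let $V_\Lambda$ be the contraction of the $A_x$, $x\in\Lambda$, along
the edges inside $\Lambda$. We view it as a matrix from the bond indices on
$\partial\Lambda$ to $(\mathbb C^d)^{\otimes\Lambda}$. For $O$ supported on
$S\subset\Lambda$, put
\begin{equation}\label{eq:ZLambda}
 Z_\Lambda=c_\Lambda\Tr V_\Lambda^*V_\Lambda,\qquad
 u_\Lambda(O)=c_\Lambda\Tr V_\Lambda^*OV_\Lambda,\qquad
 c_\Lambda=(dD^\nu)^{-|\Lambda|}D^{-|\partial\Lambda|/2},
\end{equation}
and $\av O_\Lambda=u_\Lambda(O)/Z_\Lambda$. Thus $Z_\T=Z$, $\av O_\T=\av O$ and
$|\av O_\Lambda|\le\norm O_\infty$.

Finally, let $W^O$ be the tensor with legs $\partial S$ and entries
$(dD^\nu)^{-|S|}(V_S^*OV_S)_{\mathbf j,\mathbf i}$. If $X\cap S=\emptyset$, let $B(X)$ be the
set of edges between $X$ and $S$, so that $|B(X)|\le2\nu|S|$. Let $w_O(X)$ be the contraction
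of $W^O$ with $T_{X,B(X)}$ along $B(X)$ and with $\omega$ along the remaining edges of
$\partial S$.

\begin{proposition}\label{prop:expansion}
For any tensors $A_x$,
\begin{equation}\label{eq:expansion}
 Z_\Lambda=\sum_{X\subset\Lambda}w(X),\qquad
 u_\Lambda(O)=\sum_{X\subset\Lambda\setminus S}w_O(X).
\end{equation}
We have $w(X\cup X')=w(X)w(X')$ if $X'\cap\overline X=\emptyset$, and
$w_O(X\cup X')=w_O(X)w(X')$ if $X'\cap\overline{S\cup X}=\emptyset$. Moreover,
\begin{equation}\label{eq:wO}
 |w_O(X)|\le\norm O_\infty\,\norm{T_{X,B(X)}}\prod_{x\in S}\frac{\norm{A_x}^2}{dD^\nu}.
\end{equation}
\end{proposition}

The next lemma loosely resembles the H\"older bound in \cite{KNNS}.

\begin{lemma}\label{lem:CS}
If finitely many tensors are contracted along edges, each of which joins two different
tensors, then the norm of the result is at most the product of their norms.
\end{lemma}

\begin{proof}
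Contracting two tensors along all their common edges is a matrix product, and the
Hilbert--Schmidt norm is submultiplicative. After this step no edge joins a tensor to
itself, so we may continue by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
By \eqref{eq:ZLambda}, $Z_\Lambda$ is the contraction of the network on $\T$ with $W_x$ on
$\Lambda$ and $\Omega$ elsewhere. Indeed, an edge between two copies of $\Omega$ contributes
$\omega\cdot\omega=1$, and an edge of $\partial\Lambda$ contributes $D^{-1/2}$ times a trace.
The same holds for $u_\Lambda(O)$, with $W^O$ in place of the tensors on $S$. Substituting
$W_x=\Omega+F_x$ gives \eqref{eq:expansion}. Sets that are disjoint and not adjacent share no
edge, which gives the factorizations. Finally,
$\norm{V_S^*OV_S}\le\norm O_\infty\norm{V_S}^2$, and Lemma~\ref{lem:CS} gives
$\norm{V_S}\le\prod_{x\in S}\norm{A_x}$. Another application of the lemma yields
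\eqref{eq:wO}.
\end{proof}

\section{Combinatorial control of all higher terms}\label{sec:control}

The goal of this section is a bound that holds for sets of every size at once.

\begin{proposition}\label{prop:all}
Let $D\ge D_0$ and $d\ge2$. In the homogeneous ensemble there is an event $\mathcal G$ with
$\mathbb P(\mathcal G)\ge1-1/D$ on which
\begin{equation}\label{eq:all}
 \norm{T_{X,B}}\le d^{-|X|/4}\,D^{-|\partial X|/3}\,D^{4|B|/3}
\end{equation}
for all tori satisfying \eqref{eq:k}, all $X\subset\T$ and all $B\subset\partial X$.
\end{proposition}

We need a second moment estimate and a counting lemma. The tensor $T_{X,B}$ is defined in the
same way for finite $X\subset\mathbb Z^\nu$.

\begin{lemma}\label{lem:wick}
Write $n=|X|$, $o=|B|$ and $c=|\partial X|-|B|$.
\begin{enumerate}
\item[\rm(a)] In the independent ensemble, $\E\norm{T_{X,B}}^2=d^{-n}D^{o-c}$ for every
$X\subset\T$.
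\item[\rm(b)] In the homogeneous ensemble, if $X\subset\mathbb Z^\nu$ is nonempty and
connected and $4\nu n^2\le\sqrt D$, then $\E\norm{T_{X,B}}^2\le11n^2d^{-n}D^{o-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (b). The quantity $\norm{T_{X,B}}^2$ is a contraction of $T_{X,B}$ with its
complex conjugate, so it has one centered factor for each $p\in\widehat X=X\times\{1,2\}$.
Each such factor contains one copy of $A$ and one of $\overline A$. For jointly circular
complex Gaussian variables, Wick's formula and inclusion--exclusion give
\[
 \E\prod_p\bigl(\xi_p\overline{\zeta_p}-\E[\xi_p\overline{\zeta_p}]\bigr)
 =\sum_\pi\prod_p\E\bigl[\xi_p\overline{\zeta_{\pi(p)}}\bigr],
\]
where $\pi$ runs over the permutations \emph{without fixed points}. Fix such a permutation
of $\widehat X$. It forces the physical index and all bond indices of the $A$ at $p$ to equal
those of the $\overline A$ at $\pi(p)$.

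The physical indices are constant on the cycles of $\pi$, and there are at most $n$ cycles.
Together with the normalization $d^{-2n}$, they contribute at most $d^{-n}$.

The network joins the bond legs of the copies of $A$ and $\overline A$ by \emph{wires} of
three kinds.
\begin{itemize}
\item An edge inside $X$ gives, in each of the two copies of $X$, one $AA$ wire and one
$\overline A\,\overline A$ wire.
\item A closed edge gives, in each copy of $X$, one \emph{closed wire}. It joins a leg of the
$A$ at some $p$ to the same leg of the $\overline A$ at $p$.
\item An open edge gives two \emph{open wires}. Each joins an $A$ in one copy of $X$ to an
$\overline A$ in the other.
\end{itemize}
Each $p$ has $4\nu$ legs and a normalizing factor $D^{-\nu}$, which amounts to $D^{-1/2}$ per
wire. A closed wire has a further factor $D^{-1/2}$ from $\omega$. The wires and the
identifications made by $\pi$ form disjoint loops, and each loop has one free index in $[D]$.
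Since $\pi$ matches legs of $A$ with legs of $\overline A$, a loop has equally many $AA$ and
$\overline A\,\overline A$ wires. Hence a loop with $b'$ wires of type $AA$, $c'$ closed
wires and $o'$ open wires contributes $D^\theta$, where
\[
 \theta=1-b'-c'-o'/2 .
\]
The case $(b',c',o')=(0,1,0)$ does not occur, because $\pi$ has no fixed point. Call a loop
\emph{short} if $(b',c',o')=(1,0,0)$. Then $\theta=0$. Every other loop has $o'\ge1$ or
$b'+c'\ge2$, and in both cases
\[
 \theta\le(o'-c'-b')/2 .
\]
There are $2o$ open wires and $2c$ closed wires in all. So $\pi$ contributes at most
$d^{-n}D^{o-c-m/2}$, where $m$ is the number of $AA$ wires that do not lie in short loops.

It remains to count the permutations with a given $m$. The $AA$ wires are the edges of
$\widehat X$, and there are at most $2\nu n$ of them. If the wire from $p$ to $p+e_\mu$ lies
in a short loop, then $\pi(p+e_\mu)=\pi(p)+e_\mu$. Deleting the other $m$ wires splits
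$\widehat X$ into at most $m+2$ components, and $\pi$ is determined by its value at one point
of each. Therefore
\[
 \E\norm{T_{X,B}}^2\le d^{-n}D^{o-c}\sum_{m\ge0}\binom{2\nu n}{m}(2n)^{m+2}D^{-m/2}
 \le4n^2e^{4\nu n^2/\sqrt D}\,d^{-n}D^{o-c},
\]
which proves (b).

In case (a), only the permutation exchanging $(x,1)$ and $(x,2)$ for every $x$ contributes.
It has $n$ cycles, and all $AA$ wires lie in short loops. Each closed edge gives one loop with
$\theta=-1$, and each open edge gives two loops with $\theta=1/2$.
\end{proof}

A \emph{polymer} is a finite nonempty connected set of sites. Polymers are denoted by
$\gamma$.

\begin{lemma}\label{lem:count}
On $\T$ or $\mathbb Z^\nu$, for every site $x$ and every $s\in(0,1)$,
\[
 \sum_{\gamma\ni x}s^{|\gamma|}(1-s)^{|\partial\gamma|}\le1 .
\]
\end{lemma}

\begin{proof}
In site percolation with parameter $s$, the cluster of $x$ equals $\gamma$ with probability
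$s^{|\gamma|}(1-s)^{|\overline\gamma\setminus\gamma|}$. These events are disjoint, and
$|\overline\gamma\setminus\gamma|\le|\partial\gamma|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Let $\mathcal G$ be the event that
\begin{equation}\label{eq:G}
 \norm{T_{\gamma,B}}\le d^{-|\gamma|/3}\,D^{|B|-|\partial\gamma\setminus B|/3}
\end{equation}
for all polymers $\gamma\subset\mathbb Z^\nu$ with $0\in\gamma$ and $|\gamma|\le(2k)^\nu$,
and all $B\subset\partial\gamma$. For $D\ge D_0$ we have $4\nu(2k)^{2\nu}\le\sqrt D$. By
Lemma~\ref{lem:wick}(b) and Markov's inequality, \eqref{eq:G} fails with probability at most
$11n^2d^{-n/3}D^{-o-c/3}$, in the notation of that lemma. Summing over $B$ gives
\[
 \mathbb P(\mathcal G^c)\le11\sum_{\gamma\ni0}|\gamma|^2\,2^{-|\gamma|/3}\,
 (2D^{-1/3})^{|\partial\gamma|}.
\]
Put $s=2^{-1/6}$ and $t=2D^{-1/3}/(1-s)$, which is at most $1$ for $D\ge D_0$. The sequence
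$n^2s^n$ is bounded, and $|\partial\gamma|\ge4$. By Lemma~\ref{lem:count}, the right-hand
side is $O(t^4)=O(D^{-4/3})$. Hence it is at most $1/D$.

Now let $\mathcal G$ hold, and fix $\T$, $X$ and $B$. By \eqref{eq:k}, each cycle
$\mathbb Z/L_\mu\mathbb Z$ can be divided into at least two arcs, each with between $k$ and
$2k$ sites. This divides $\T$ into boxes. Call an edge \emph{cut} if it joins different
boxes. After a uniformly random translation of the boxes, each edge is cut with probability
at most $1/k$. As $X$ contains at most $\nu|X|$ edges, we can choose the translation so that
at most $\nu|X|/k$ of them are cut.

Deleting the cut edges splits $X$ into connected pieces. Each piece lies in one box. It is
therefore a copy of a polymer of $\mathbb Z^\nu$ with at most $(2k)^\nu$ sites, and no cut
edge joins it to itself. Declare a boundary edge of a piece open if it belongs to $B$ or is a
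cut edge inside $X$. Then $T_{X,B}$ is the contraction of the tensors of the pieces along the
cut edges inside $X$. The pieces have at most $2\nu|X|/k+|B|$ open legs in total, and exactly
$|\partial X|-|B|$ closed legs. Since all sites carry the same tensor, \eqref{eq:G} applies
to every piece. Lemma~\ref{lem:CS} gives
\[
 \norm{T_{X,B}}\le d^{-|X|/3}\,D^{2\nu|X|/k}\,D^{|B|-(|\partial X|-|B|)/3}.
\]
By the choice of $k$, we have $D^{2\nu/k}\le2^{1/12}\le d^{1/12}$, and \eqref{eq:all}
follows.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Define $\alpha>0$ by $e^{(2\nu+1)\alpha}=2^{1/16}$, so that
$e^{\alpha|\overline X|}\le2^{|X|/16}$ for every $X$. Every polymer other than $\T$ has
nonempty boundary, and $|\T|\ge2k$. Thus Lemma~\ref{lem:count} with $s=2^{-1/32}$ shows that,
for $D\ge D_0$,
\begin{equation}\label{eq:eta}
 \eta\coloneqq\max_{x\in\T}\sum_{\gamma\ni x}2^{-|\gamma|/32}D^{-|\partial\gamma|/6}
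 \le\frac{D^{-1/6}}{1-2^{-1/32}}+2^{-|\T|/32}\le\frac\alpha4 .
\end{equation}

\subsection{The homogeneous ensemble}

In this subsection we work on $\mathcal G$. For a polymer $\gamma$, let $\ell(\gamma)$ be the
largest number of values taken on $\gamma$ by one coordinate. We use two choices of a size
function $g$ and a radius $R$:
\begin{equation}\label{eq:choices}
 g(\gamma)=\ell(\gamma),\quad R=(dD)^{1/32};\qquad\text{or}\qquad
 g(\gamma)=|\gamma|,\quad R=2^{1/16}.
\end{equation}
The first gives the decay rates and the second gives the algorithms. In both cases
$g(\gamma)\ge1$, we have $\overline\gamma\subset N_{g(\gamma)}(\{x\})$ for every
$x\in\gamma$, and
\begin{equation}\label{eq:R}
 R^{g(\gamma)}\le d^{|\gamma|/16}D^{|\partial\gamma|/6}.
\end{equation}
To check \eqref{eq:R} for the first choice, consider a hyperplane $\{x_\mu=t\}$ that meets
$\gamma$. Either it contains an edge of $\partial\gamma$, or all of its at least $2k$ sites
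lie in $\gamma$. Hence $\ell(\gamma)\le|\partial\gamma|+|\gamma|/(2k)$. Now use
$\ell(\gamma)\le|\gamma|$ and $D^{1/(2k)}\le2\le d$.

For a general set $X$, let $g(X)$ be the sum of $g$ over the components of $X$. Put
\[
 Z_\Lambda(z)=\sum_{X\subset\Lambda}z^{g(X)}w(X),\qquad
 \rho_\Lambda(Y;z)=\frac{Z_{\Lambda\setminus Y}(z)}{Z_\Lambda(z)},
\]
so that $Z_\Lambda(1)=Z_\Lambda$. We write $\Lambda\setminus x$ for
$\Lambda\setminus\{x\}$.

\begin{lemma}\label{lem:zerofree}
Let $|z|\le R$. Then $Z_\Lambda(z)\ne0$ for all $\Lambda\subset\T$, and
\[
 \Bigl|\frac{Z_\Lambda(z)}{Z_{\Lambda\setminus x}(z)}-1\Bigr|\le\eta\quad(x\in\Lambda),
 \qquad|\rho_\Lambda(Y;z)|\le e^{\alpha|Y|}\quad(Y\subset\T).
\]
\end{lemma}

\begin{proof}
Singling out the component of $X$ that contains $x$ gives
\begin{equation}\label{eq:rec}
 Z_\Lambda(z)=Z_{\Lambda\setminus x}(z)+\sum_{x\in\gamma\subset\Lambda}
 z^{g(\gamma)}w(\gamma)\,Z_{\Lambda\setminus\overline\gamma}(z).
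\end{equation}
By \eqref{eq:all} and \eqref{eq:R},
\begin{equation}\label{eq:KP}
 |z|^{g(\gamma)}|w(\gamma)|\,e^{\alpha|\overline\gamma|}
 \le2^{-|\gamma|/8}D^{-|\partial\gamma|/6}.
\end{equation}
We argue by induction on $|\Lambda|$. The induction hypothesis gives
$|Z_{\Lambda\setminus\overline\gamma}(z)/Z_{\Lambda\setminus x}(z)|\le
e^{\alpha|\overline\gamma|}$. So \eqref{eq:rec}, \eqref{eq:KP} and \eqref{eq:eta} give the
first inequality. In particular, $Z_\Lambda(z)\neq0$. Since $(1-\eta)^{-1}\le e^\alpha$, the
second inequality follows by removing the sites of $Y$ one at a time.
\end{proof}

\begin{lemma}\label{lem:locality}
Modulo $z^{m+1}$, the series $\rho_\Lambda(Y;z)$ depends only on the portion $N_m(Y)$ of the
lattice and on $\Lambda\cap N_m(Y)$. In particular, if $\dist(Y,Y')>m$, then
\begin{equation}\label{eq:factor}
 \rho_\Lambda(Y\cup Y';z)\equiv\rho_\Lambda(Y;z)\,\rho_\Lambda(Y';z)\pmod{z^{m+1}}.
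\end{equation}
For $g(\gamma)=|\gamma|$, its coefficients up to order $m$ can be computed with
$(dD)^{O(m+|Y|)}$ operations, where the implied constant depends only on $\nu$.
\end{lemma}

\begin{proof}
We may assume that $Y\subset\Lambda$. We have $\rho_\Lambda(\emptyset;z)=1$. For $x\in Y$,
applying \eqref{eq:rec} to the set $\Lambda\setminus(Y\setminus x)$ gives
\begin{equation}\label{eq:KS}
 \rho_\Lambda(Y;z)=\rho_\Lambda(Y\setminus x;z)-
 \sum_{\gamma\subset\Lambda,\ \gamma\cap Y=\{x\}}
 z^{g(\gamma)}w(\gamma)\,\rho_\Lambda(Y\cup\overline\gamma;z).
\end{equation}
The last factor is needed only up to order $m-g(\gamma)$, and
$N_{m-g(\gamma)}(Y\cup\overline\gamma)\subset N_m(Y)$. The first claim follows by induction
on $m$ and, for fixed $m$, on $|Y|$. Then \eqref{eq:factor} follows from
$\rho_\Lambda(Y\cup Y';z)=\rho_\Lambda(Y;z)\,\rho_{\Lambda\setminus Y}(Y';z)$.

By traversing a spanning tree, one sees that at most $(2\nu)^{2j}$ polymers of size $j$
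contain $x$, and that they can be listed in time $e^{O(j)}$. The weight of each can be
computed by direct summation with $(dD)^{O(j)}$ operations. Let $Q(n,m)$ be the largest
number of calls made by the recursion \eqref{eq:KS} for $|Y|\le n$ and order $m$. Then
$Q(0,m)=1$ and
\[
 Q(n,m)\le1+Q(n-1,m)+\sum_{j=1}^m(2\nu)^{2j}\,Q\bigl(n+(2\nu+1)j,\,m-j\bigr).
\]
Induction gives $Q(n,m)\le4^nb^m$ with $b=3(2\nu)^24^{2\nu+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Lemma~\ref{lem:zerofree} at $z=1$ shows that $\Psi\ne0$. Say that $X\subset\T\setminus S$ is
\emph{attached} to $S$ if each of its components is adjacent to $S$. Define
\begin{equation}\label{eq:f}
 f_O(z)=\sum_{X\text{ attached to }S}z^{g(X)}w_O(X)\,\rho_\T(\overline{S\cup X};z).
\end{equation}
Proposition~\ref{prop:expansion} gives $f_O(1)=\av O$, and $f_O$ is analytic on a
neighborhood of $\{|z|\le R\}$.

We first bound $f_O$. Since $w(\{x\})=\norm A^2/(dD^{2\nu})-1$, the estimate \eqref{eq:all}
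implies $\norm A^2\le2dD^{2\nu}$. Hence \eqref{eq:wO} and \eqref{eq:all} give
\[
 |w_O(X)|\le\norm O_\infty(2D^{11\nu/3})^{|S|}\,d^{-|X|/4}D^{-|\partial X|/3}.
\]
Lemma~\ref{lem:zerofree} bounds the last factor in \eqref{eq:f} by $2^{(|S|+|X|)/16}$. As in
\eqref{eq:KP}, each component $\gamma$ of $X$ then contributes at most
$2^{-|\gamma|/8}D^{-|\partial\gamma|/6}$. Each component contains one of the at most
$2\nu|S|$ neighbors of $S$. Therefore, for $|z|\le R$ and $D\ge D_0$,
\begin{equation}\label{eq:fbound}
 |f_O(z)|\le\norm O_\infty\bigl(4D^{11\nu/3}(1+\eta)^{2\nu}\bigr)^{|S|}
 \le\norm O_\infty D^{4\nu|S|}.
\end{equation}
In the rest of this proof we make the first choice in \eqref{eq:choices}.

(i) For $r\le2$ the bound is trivial, so let $m=r-3\ge0$. A set attached to $S$ lies in
$N_{g(X)}(S)$. Hence the sets of size $g\le m$ attached to $S\cup S'$ are exactly the unions
$X\cup X'$, where $X$ is attached to $S$, $X'$ is attached to $S'$, and
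$j\coloneqq g(X)+g(X')\le m$. For such a pair,
\[
 \dist\bigl(\overline{S\cup X},\,\overline{S'\cup X'}\bigr)\ge r-j-2>m-j .
\]
So $w_{OO'}(X\cup X')=w_O(X)w_{O'}(X')$, and \eqref{eq:factor} applies modulo $z^{m-j+1}$.
It follows that $f_{OO'}-f_Of_{O'}$ vanishes to order at least $r-2$ at $z=0$. The Schwarz
lemma and \eqref{eq:fbound} now give (i).

(ii) By Lemma~\ref{lem:locality}, the coefficients of $f_O$ up to order $m$ depend only on
the portion $N_{m+1}(S)$ of the lattice. Each coefficient is therefore constant once all
$L_\mu$ are large. By \eqref{eq:fbound} and Cauchy's estimate, $f_O(1)$ converges.
Positivity, translation invariance and the bound in (i) pass to the limit.

(iii) Fix $L_2,\dots,L_\nu$, and write $M=L_1$ and $N=L_2\cdots L_\nu$. Express $Z_\T(z)$ as
a product of $MN$ ratios $Z_\Lambda(z)/Z_{\Lambda\setminus x}(z)$ and take principal
logarithms. By Lemma~\ref{lem:zerofree}, this defines an analytic function
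$\phi_M(z)=M^{-1}\log Z_\T(z)$ with $\phi_M(0)=0$ and $|\phi_M(z)|\le N$ for $|z|\le R$. The
value $\phi_M(1)$ is real by \eqref{eq:ZLambda}. Translation invariance gives
\[
 z\phi_M'(z)=\sum_{x\colon x_1=0}\ \sum_{\gamma\ni x}\frac{g(\gamma)}{|\gamma|}\,
 z^{g(\gamma)}w(\gamma)\,\rho_\T(\overline\gamma;z).
\]
By Lemma~\ref{lem:locality}, the coefficients of $\phi_M$ up to order $m$ are the same for
all $M\ge\max(2m+2,2k)$. The Schwarz lemma gives
$|\phi_M(1)-\phi_{M'}(1)|\le2NR^{-(M-1)/2}$ for $M'\ge M\ge2k$. Thus $\phi_M(1)$ converges to
$\log\lambda$ for some $\lambda>0$, and
\[
 \Tr\mathsf T^M=\lambda^M\bigl(1+O(MR^{-M/2})\bigr)\qquad(M\to\infty).
\]
Let $\lambda_j$ be the eigenvalues of $\mathsf T$, repeated according to algebraic
multiplicity. The rational function
\[
 \sum_{M\ge1}t^M(\Tr\mathsf T^M-\lambda^M)
 =\sum_j\frac{\lambda_jt}{1-\lambda_jt}-\frac{\lambda t}{1-\lambda t}
\]
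then has no pole in $|t|<R^{1/2}/\lambda$. Hence exactly one $\lambda_j$ equals $\lambda$,
and the others have modulus at most $R^{-1/2}\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We make the second choice in \eqref{eq:choices}. By \eqref{eq:fbound}, truncating the Taylor
series of $f_O$ at order $m$ changes its value at $z=1$ by at most
$\norm O_\infty D^{4\nu|S|}R^{-m}/(R-1)$. It suffices to take
$m=O(|S|\log D+\log(1/\varepsilon))$. The sets $X$ attached to $S$ with $|X|\le m$ can be
listed in time $e^{O(m+|S|)}$, by traversing spanning forests rooted in $S$. By
Lemma~\ref{lem:locality}, the truncation of \eqref{eq:f} can thus be computed with
$(dD)^{O(m+|S|)}$ operations.

For the norm, enumerate the sites as $x_1,x_2,\dots$ and let $\Lambda_j=\{x_1,\dots,x_j\}$.
Then
\begin{equation}\label{eq:telescope}
 Z^{-1}=\prod_{j=1}^{|\T|}\frac{Z_{\Lambda_j\setminus x_j}}{Z_{\Lambda_j}}.
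\end{equation}
The $j$th factor is $\rho_{\Lambda_j}(\{x_j\};1)$, and it lies in $[1/2,2]$. By
Lemmas~\ref{lem:zerofree} and~\ref{lem:locality}, truncation at order
$O(\log(2|\T|/\varepsilon))$ computes it with relative error at most
$\varepsilon/(10|\T|)$.
\end{proof}

\subsection{The independent ensemble}

Here \eqref{eq:all} fails in rare regions, and we replace Lemma~\ref{lem:zerofree} by a
moment bound. Each $Z_\Lambda$ is a nonnegative polynomial in the Gaussian variables with
mean one, so it is almost surely positive. Write
$\rho_\Lambda(Y)=Z_{\Lambda\setminus Y}/Z_\Lambda$. Theorem~\ref{thm:ind} will follow from a
local approximation.

\begin{proposition}\label{prop:local}
Let $D\ge D_0$, $d\ge2$, $S\subset\Lambda\subset\T$ and $\Lambda'=\Lambda\cap N_h(S)$, where
$h\ge0$ is an integer. Then
\begin{equation}\label{eq:local}
 \E\bigl|\av O_\Lambda-\av O_{\Lambda'}\bigr|^{1/3}\le\norm O_\infty^{1/3}D^{2\nu|S|}\,2^{-h/32}.
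\end{equation}
If $S=\{x\}$, then also
$\E|\rho_\Lambda(S)-\rho_{\Lambda'}(S)|^{1/3}\le D^{2\nu}2^{-h/32}$.
\end{proposition}

\begin{lemma}\label{lem:negative}
If $Y\subset\T$ has at most $j$ components, then $\E\rho_\Lambda(Y)\le2^je^{\alpha|Y|}$.
\end{lemma}

\begin{proof}
Let $x\in\Lambda$, and let $\E_x$ denote the expectation over $A_x$ alone. By
\eqref{eq:ZLambda},
\[
 Z_\Lambda=\frac1d\sum_{s\in[d]}\bigl\langle(A_x)^s,\,H\,(A_x)^s\bigr\rangle
\]
for a positive semidefinite matrix $H$ that does not depend on $A_x$. Its trace is
$\E_xZ_\Lambda=Z_{\Lambda\setminus x}$. Diagonalizing $H$, we see that
$Z_\Lambda/Z_{\Lambda\setminus x}$ is a convex combination of variables, each of which is an
average of $n=d$ independent standard exponential variables. If $x$ has a neighbor outside
$\Lambda$, then $H$ acts as the identity on the corresponding bond index. Its eigenvalues
then come in groups of $D$, and we can take $n=dD$. The reciprocal of such an average has
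mean $n/(n-1)$. By convexity,
\[
 \E_x\frac{Z_{\Lambda\setminus x}}{Z_\Lambda}\le
 \begin{cases}
 dD/(dD-1)\le e^\alpha,&\text{if $x$ has a neighbor outside $\Lambda$},\\
 d/(d-1)\le2,&\text{in any case}.
 \end{cases}
\]
Order $Y$ so that all but at most $j$ sites have an earlier neighbor. Removing the sites in
this order writes $\rho_\Lambda(Y)$ as a product of such ratios, with sites outside
$\Lambda$ contributing the factor $1$. The tensor at a removed site does not occur in any
later ratio. We may therefore integrate the ratios one after another.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Call a pair $(X,X')$ with $X\cap S=\emptyset$ \emph{linked} if every component of
$U=S\cup X\cup X'$ meets $S$. Expand the product $u_\Lambda(O)Z_{\Lambda'}$ by
\eqref{eq:expansion}. Each term consists of a linked pair together with arbitrary subsets of
$\Lambda\setminus\overline U$ and $\Lambda'\setminus\overline U$. Summing over these subsets,
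we get
\[
 u_\Lambda(O)Z_{\Lambda'}=\sum_{\substack{(X,X')\text{ linked}\\X\subset\Lambda,\ X'\subset\Lambda'}}
 w_O(X)\,w(X')\,Z_{\Lambda\setminus\overline U}\,Z_{\Lambda'\setminus\overline U}.
\]
The product $u_{\Lambda'}(O)Z_\Lambda$ has the same expansion with the constraints
$X\subset\Lambda'$ and $X'\subset\Lambda$. Pairs with $U\subset\Lambda'$ cancel in the
difference. For every other pair, $U$ contains a path from $S$ to the complement of
$N_h(S)$, so that $n\coloneqq|X|+|X'|>h$. Hence
\begin{equation}\label{eq:swap}
 \bigl|\av O_\Lambda-\av O_{\Lambda'}\bigr|\le\sum_{(X,X')\text{ linked},\ n>h}
 |w_O(X)\,w(X')|\,\rho_\Lambda(\overline U)\,\rho_{\Lambda'}(\overline U).
\end{equation}

We have $\E\norm A^4\le2(dD^{2\nu})^2$. By \eqref{eq:wO}, Lemma~\ref{lem:wick}(a) and the
Cauchy--Schwarz inequality,
\[
 \E|w_O(X)\,w(X')|\le\norm O_\infty(2D^{3\nu})^{|S|}\,2^{-n/2}
 D^{-(|\partial X|+|\partial X'|)/2}.
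\]
The set $\overline U$ has at most $|S|$ components. By Lemma~\ref{lem:negative}, each of the
two ratios in \eqref{eq:swap} has mean at most $2^{|S|}2^{(|S|+n)/16}$. We now use the
subadditivity of $t\mapsto t^{1/3}$ and H\"older's inequality with three factors. Since
$2^{-n/8}\le2^{-h/32}2^{-3n/32}$, we obtain
\begin{equation}\label{eq:holder}
 \E\bigl|\av O_\Lambda-\av O_{\Lambda'}\bigr|^{1/3}\le
 \norm O_\infty^{1/3}(9D^{3\nu})^{|S|/3}\,2^{-h/32}
 \sum_{(X,X')\text{ linked}}\ \prod_\gamma v(\gamma).
\end{equation}
Here $v(\gamma)=2^{-3|\gamma|/32}D^{-|\partial\gamma|/6}$, and the product runs over the
components of $X$ and those of $X'$.

Give the components of $X$ and of $X'$ two different colors. Let $\Sigma_j(Y)$ be the sum of
$\prod v(\gamma)$ over all sets of colored polymers in which every member is joined to $Y$ by
a chain of at most $j$ members. In a chain, consecutive sets must intersect or be adjacent.
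We claim that $\Sigma_j(Y)\le e^{\alpha|\overline Y|}$. This is clear for $j=0$. For the
induction step, assign each member to the first polymer of a shortest chain leading to it,
using a breadth-first forest. This gives
\[
 \Sigma_{j+1}(Y)\le\prod_{\substack{\gamma\text{ colored}\\ \gamma\cap\overline Y\ne\emptyset}}
 \bigl(1+v(\gamma)e^{\alpha|\overline\gamma|}\bigr)\le e^{2\eta|\overline Y|}
 \le e^{\alpha|\overline Y|},
\]
by \eqref{eq:eta}. So the sum in \eqref{eq:holder} is at most $2^{|S|/16}$, and
\eqref{eq:local} follows for $D\ge D_0$.

For the last claim, replace $W^O$ by the unit tensor $\Omega$. Then $u_\Lambda(O)$ becomes
$Z_{\Lambda\setminus x}$, and the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
The difference in \eqref{eq:local} is at most $2\norm O_\infty$, so
\begin{equation}\label{eq:L1}
 \E\bigl|\av O-\av O_{N_h(S)}\bigr|\le2\norm O_\infty D^{2\nu|S|}\,2^{-h/32}.
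\end{equation}
We may assume that $r\ge2$. Take $h=\lfloor(r-2)/2\rfloor$. The sets $N_h(S)$ and $N_h(S')$
are disjoint and not adjacent, so
\[
 \av{OO'}_{N_h(S\cup S')}=\av O_{N_h(S)}\,\av{O'}_{N_h(S')}.
\]
Applying \eqref{eq:L1} to $O$, $O'$ and $OO'$, and using $h\ge(r-3)/2$, gives the covariance
bound.

Let $\nu=2$. The network on any subset of $N_h(S)$ can be contracted exactly, one row at a
time, with $(dD)^{O(|S|(h+1))}$ operations. By \eqref{eq:L1} and Markov's inequality,
$\av O_{N_h(S)}$ is the required approximation of $\av O$ for some
$h=O(|S|\log D+\log(1/(\varepsilon\delta)))$.

For the norm, let $\rho_j$ be the $j$th factor in \eqref{eq:telescope}, and let $\rho_j'$ be
its approximation from Proposition~\ref{prop:local}. Note that $\E[1/\rho_j]=1$. By Markov's
inequality and a union bound, there is $h=O(\log(D|\T|/(\varepsilon\delta)))$ such that, with
probability at least $1-\delta$,
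\[
 \rho_j\ge\frac\delta{2|\T|}\quad\text{and}\quad
 |\rho_j-\rho_j'|\le\frac{\varepsilon\delta}{20|\T|^2}\qquad\text{for all }j.
\]
Every factor then has relative error at most $\varepsilon/(10|\T|)$, which completes the
proof.
\end{proof}

\section*{Formal verification}
The proofs in this paper have not been formalized in Lean or in any other proof assistant.

\end{document}
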